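\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\D}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Convexity for a singular parabolic free boundary problem]
{Convexity for a singular parabolic free boundary problem:
counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the free boundary problem for
$F(D^2u)-\p_tu=u^a\chi_{\{u>0\}}$, $-1<a<0$, outside a convex body $K$ on
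which $u=1$. A theorem of Jeon and Shahgholian asserts that, for convex $F$,
every quasiconcave stationary subsolution is the initial value of a
space-time quasiconcave solution that is nondecreasing in time. We show that
this statement is false, already for the Laplacian in one dimension. We then
give a short proof of all its conclusions other than quasiconcavity, under
weaker hypotheses. For concave $F$, in particular for linear $F$, we
determine exactly when the resulting solution is space-time quasiconcave.
It always is when the initial value is $\chi_K$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix $a\in(-1,0)$ and a compact convex set $K\subset\R^n$, $n\ge1$, with
nonempty interior. Given an elliptic operator $F$ and an initial value
$u_0$, we look for $u\ge0$ such that
\begin{equation}\label{eq:pde}
\begin{cases}
F(D^2u)-\p_tu=u^a\chi_{\{u>0\}}&\text{in }Q:=(\R^n\setminus K)\times(0,\infty),\\
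u=u_0&\text{on }\{t=0\},\\
|\D u|=u=0&\text{on }\p\Omega\cap\{t>0\},\\
u=1&\text{in }K\times[0,\infty),
\end{cases}
\end{equation}
where $\Omega=\{u>0\}\cap\{t>0\}$.

The stationary equation with $F=\Delta$ is that of Alt and Phillips
\cite{AP}. For existence and growth estimates in the fully nonlinear
parabolic case, see \cite{ASU,KU} and the references in \cite{KU}. Borell
\cite{Bo} proved space-time quasiconcavity for the heat equation in a convex
ring with zero initial data, and Ishige and Salani \cite{IS10} treated more
general equations. For other quasiconcave initial data the property can fail
\cite{IS08}, even if the data are subharmonic, as Chau and Weinkove
\cite{CW} showed.

Jeon and Shahgholian studied the elliptic version of \eqref{eq:pde} for
concave $F$ in \cite{JSell}. In \cite[Theorem~1]{JS} they state that
\eqref{eq:pde} has a space-time quasiconcave solution when $F$ is convex and
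$u_0$ is a quasiconcave subsolution. \emph{That theorem cannot be proved at
full strength, because it is false.} The purpose of this paper is to
disprove it and to give a short proof of a corrected version.

\begin{definition}
A function $f$ on a convex set is \emph{quasiconcave} if
$f(z)\ge\min\{f(z_0),f(z_1)\}$ whenever $z$ lies on the segment $[z_0,z_1]$.
We call $u$ \emph{space-time quasiconcave} if it is quasiconcave on
$\R^n\times(0,\infty)$.
\end{definition}

The next definition collects all the other conclusions of
\cite[Theorem~1]{JS}.

\begin{definition}\label{def:sol}
A function $u:\R^n\times[0,\infty)\to[0,\infty)$ is a \emph{monotone
solution} of \eqref{eq:pde} if
\begin{enumerate}
\item $u$ is continuous in $\{t>0\}$, nondecreasing in $t$, and
$u(x,t)\to u(x,0)=u_0(x)$ as $t\to0$, for every $x$;
\item $u=1$ in $K\times[0,\infty)$, and
$\Omega\subset B_{R_0}\times(0,\infty)$ for some $R_0>0$;
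\item $F(D^2u)-\p_tu=u^a$ in $\Omega\cap Q$ in the viscosity sense;
\item $\D u$ exists and vanishes at each point of $\p\Omega\cap\{t>0\}$.
\end{enumerate}
\end{definition}

The inclusion $\{u_0>0\}\times(0,\infty)\subset\Omega$ follows from (1).
As usual, the equation is imposed where $u>0$, and (4) takes its place on
the free boundary; see also Remark~\ref{rem:zero}.

\subsection{Main results}
Let $\cM^\pm$ be the Pucci operators with constants $0<\la\le\Lambda$. We
always assume that, for symmetric matrices $X,Y$ and $r>0$,
\begin{equation}\label{eq:F}
\cM^-(X-Y)\le F(X)-F(Y)\le\cM^+(X-Y),\qquad F(rX)=rF(X).
\end{equation}
We call $u_0$ \emph{admissible} if it is upper semicontinuous and
\begin{equation}\label{eq:u0}
\begin{cases}
u_0\ge0\text{ is quasiconcave and has compact support},\\
u_0=1\text{ in }K,\\
F(D^2u_0)\ge u_0^a\text{ in }A:=\{u_0>0\}\setminus K
\text{ in the viscosity sense}.
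\end{cases}
\end{equation}
An admissible $u_0$ is \emph{regular} if it is continuous in
$\R^n\setminus K$ and $C^2$ in $A$. In that case we put
\[
E:=F(D^2u_0)-u_0^a\ge0\quad\text{in }A.
\]
For example, $\chi_K$ is regular, with $A=\emptyset$.

In these terms, \cite[Theorem~1]{JS} says that a space-time quasiconcave
monotone solution exists whenever $F$ is convex and $u_0$ is admissible (and,
in the proof given there, continuous). This fails for two independent
reasons, one coming from $u_0$ and the other from $F$.

\begin{theorem}\label{thm:false}
\textup{(a)} Let $n$, $a$ and $K$ be arbitrary, and let $F$ be convex or
concave. There is a continuous regular admissible $u_0$ for which no
monotone solution is space-time quasiconcave.

\textup{(b)} Let $n=6$, write points as $(x,y)\in\R^3\times\R^3$, and put
$N=10^8/(1+a)$. Take $K=\{|x|\le1,\ |y|\le1\}$ and the convex operator
\[
F(D^2u)=\max\{N\Delta_xu+\Delta_yu,\ \Delta_xu+N\Delta_yu\}.
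\]
Then, for every admissible $u_0$ and every monotone solution $u$, the
restriction of $u$ to $\{t=1\}$ is not quasiconcave.
\end{theorem}

Example~\ref{ex:1d} is an explicit instance of (a). The remaining
conclusions of \cite[Theorem~1]{JS} are true, and they need neither
convexity nor concavity of $F$.

\begin{theorem}\label{thm:exist}
For every admissible $u_0$, problem \eqref{eq:pde} has a largest monotone
solution $u$. The function $u^{(1-a)/2}$ is locally Lipschitz in $Q$. If
$u_0$ is continuous, then $u$ is continuous in $\R^n\times[0,\infty)$.
\end{theorem}

To recover quasiconcavity we assume that $F$ is concave, as in
\cite{JSell}. The only obstruction then lies at $t=0$.

\begin{theorem}\label{thm:qc}
Let $F$ be concave, let $u_0$ be admissible, and let $u$ be the largest
monotone solution. The following are equivalent:
\begin{enumerate}
\item[(i)] $u$ is space-time quasiconcave;
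\item[(ii)] $u\ge\min\{u(z_0),u(z_1)\}$ on every segment
$[z_0,z_1]\subset\R^n\times[0,\infty)$ with $z_0\in\{t=0\}$.
\end{enumerate}
If $u_0$ is regular, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\D u_0(x)\cdot(y-x)+tE(x)\ge0$ whenever $x\in A$ and
$u(y,t)\ge u_0(x)$.
\end{enumerate}
In particular, the largest monotone solution $U$ with initial value $\chi_K$
is space-time quasiconcave.
\end{theorem}

Condition (iii) says that each superlevel set of $u$ stays on one side of
its tangent planes at $t=0$. For concave $F$, the full conclusion of
\cite[Theorem~1]{JS} also holds for the continuous admissible data
$U(\cdot,s)$, $s>0$, with the solution $U(x,s+t)$.

Theorems~\ref{thm:exist} and~\ref{thm:qc} rest on one device. We take $u$ to
be the \emph{largest subsolution} of the singular problem itself, so that
any operation which preserves subsolutions gives an inequality for $u$. A
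time delay gives monotonicity, a sup-convolution gives the free boundary
condition, and an envelope gives quasiconcavity. We never have to compare
two functions at a common free boundary point. This removes the
regularizations, the $p$-concave envelopes, the Lavrentiev argument, the
free boundary regularity theory and the boundary nondegeneracy estimates
used in \cite{JS}.

Several ingredients are borrowed. Perron's method for viscosity solutions is
due to Ishii \cite{Is}. Estimating a power of $u$ is classical for this
equation, and the resulting growth rate is known; see \cite{AP,ASU,KU}. The
dilation in Lemma~\ref{lem:mono} comes from \cite{Bo,IS10}. The idea of
proving that the quasiconcave envelope is a subsolution was suggested by
Kawohl and developed in \cite{CS,CuS,BLS,IS10}. Step~3 of
Proposition~\ref{prop:env} is a two-point form of the computation in
\cite{BLS}. The closest predecessor of Theorem~\ref{thm:false}(a) is
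\cite[Section~4]{CW}, which also uses tangent planes at an initial point
where $\p_tu=0$.

We leave the following questions open.
\begin{enumerate}
\item Condition (iii) is an upper bound on $u$. Is it equivalent to a
differential inequality for $u_0$ alone?
\item For which convex nonlinear $F$ is $U$ space-time quasiconcave?
\end{enumerate}

\subsection{Notation and standard facts}
We write $z=(x,t)$, $H=\R^n\times[0,\infty)$, and
\[
P\phi:=F(D^2\phi)-\p_t\phi,\qquad \be:=\frac2{1-a}\in(1,2).
\]
The symbols $\D$ and $D^2$ refer to the space variables. Test functions are
$C^2$, and ``usc'' means upper semicontinuous. We assume that $0$ is an
interior point of $K$. We use three results without proof.
\begin{enumerate}
\item[(S1)] Let $u$ be the usc envelope of the supremum of a uniformly
bounded family of usc functions, and let $\phi$ touch $u$ from above at an
interior point $z$. Then there are members $v_k$ of the family, touched from
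above by test functions $\phi_k$ at points $z_k\to z$, with
$v_k(z_k)\to u(z)$ and $P\phi_k(z_k)\to P\phi(z)$
\cite[Lemma~4.2 and Proposition~4.3]{CIL}.
\item[(S2)] If $F$ is convex or concave, a positive continuous viscosity
solution of $Pu=u^a$ in an open set has continuous derivatives $\D u$,
$D^2u$, $\p_tu$ there. This is the interior H\"older estimate followed by
the Evans--Krylov and Schauder estimates \cite{Wa}.
\item[(S3)] Let $A'\subset\R^n$ be open and connected. If $d\ge0$ satisfies
$\cM^-(D^2d)-\p_td\le0$ classically in $A'\times(0,\infty)$ and vanishes at
a point $(x_0,t_0)$ of this set, then $d=0$ in $A'\times(0,t_0]$ \cite{Ni}.
\end{enumerate}

\section{The largest subsolution}\label{sec:perron}

In this section we prove Theorem~\ref{thm:exist}. Let $u_0$ be admissible.
Then $u_0\le1$, since otherwise a constant would touch $u_0$ from above at a
point of $A$.

Let $\cS$ be the class of usc functions $v:H\to[0,1]$ such that
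\begin{enumerate}
\item[(a)] $v(\cdot,0)\le u_0$, and $v=0$ outside $B_R\times[0,\infty)$ for
some $R$;
\item[(b)] $P\phi(z)\ge v(z)^a$ whenever $\phi$ touches $v$ from above at a
point $z\in Q$ with $v(z)>0$.
\end{enumerate}
The function $u_0$, regarded as independent of $t$, belongs to $\cS$. So
does every monotone solution $v$. Indeed, $v$ is usc, being the decreasing
limit of the continuous functions $v(x,t+\e)$. If $v>1$ somewhere, then for
small $\e>0$ the function $v-\e t$ has a maximum larger than $1$. It is
attained in $\Omega\cap Q$, which contradicts the equation.

\begin{lemma}\label{lem:comp}
Let $W:H\to[0,\infty]$ be continuous, with $W\ge1$ in $K\times[0,\infty)$.
Suppose that at each point of $Q\cap\{W<1\}$ some test function $\phi$
touches $W$ from above and has $P\phi<1$. If $W(\cdot,0)\ge u_0$, or if $W$
is independent of $t$, then $v\le W$ for all $v\in\cS$.
\end{lemma}

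\begin{proof}
Let $W(\cdot,0)\ge u_0$, and suppose that $v>W$ somewhere. For small $\e>0$,
$v-W-\e t$ attains a positive maximum at some $z$. Then $z\in Q$ and
$0\le W(z)<v(z)\le1$. Up to an additive constant, $\phi+\e t$ touches $v$
from above at $z$. Hence $P\phi(z)-\e\ge v(z)^a\ge1$, a contradiction. If
$W$ is independent of $t$, the same argument at a positive maximum of
$u_0-W$, with \eqref{eq:u0} in place of (b), shows that $W\ge u_0$.
\end{proof}

For a unit vector $e$ and $\ell=2\sqrt\Lambda$, the lemma applies to
$W=\big(1-(x\cdot e-\max_{y\in K}y\cdot e)/\ell\big)_+^2$. Indeed, this
function is touched from above at every point by a quadratic polynomial with
Hessian $2\ell^{-2}e\otimes e$. Minimizing over $e$, we obtain
\begin{equation}\label{eq:supp}
v(x,t)\le\big(1-\dist(x,K)/\ell\big)_+^2\qquad\text{for all }v\in\cS.
\end{equation}
Given $x_0\in\R^n$ and $\e>0$, the lemma also applies to
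\begin{equation}\label{eq:init}
W=u_0(x_0)+\e+M|x-x_0|^2+2n\Lambda Mt,
\end{equation}
where $M$ is so large that $W(\cdot,0)\ge u_0$.

\emph{Let $u$ be the usc envelope of $\sup_{v\in\cS}v$.} It satisfies (a) by
\eqref{eq:supp} and \eqref{eq:init}, and (b) by (S1). Thus $u$ is the
largest element of $\cS$. In particular $u\ge u_0$, so $u(\cdot,0)=u_0$ and
$u=1$ in $K\times[0,\infty)$.

To show that a function $v\ge u$ satisfies (b), it is enough to consider
points where $v>u$. At any other point, a test function for $v$ is also one
for $u$. We use this observation repeatedly.

\begin{lemma}\label{lem:mono}
The function $u$ is nondecreasing in $t$, and
\begin{equation}\label{eq:star}
u(y+\mu(x-y),t')\ge u(x,t)\qquad
\text{for }y\in K,\ 0<\mu\le1,\ t'\ge\mu^2t.
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>0$ let $v(x,t)=u(x,(t-\tau)_+)$. Property (b) is clear for
$t>\tau$. For $t\le\tau$ it is inherited from $u_0$, because $v\ge u_0$
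everywhere and $v=u_0$ for such $t$. Hence $v\in\cS$ and $v\le u$, which is
the monotonicity.

Next let $v(x,t)=u(y+(x-y)/\mu,\,t/\mu^2)$. This change of variables maps
$Q$ into $Q$ since $K$ is convex. Thus $Pv\ge\mu^{-2}v^a\ge v^a$ in the
sense of (b). Also $v(\cdot,0)\le u_0$, because $u_0$ is quasiconcave and is
maximal at $y$. Hence $v\le u$. This is \eqref{eq:star} for $t'=\mu^2t$, and
monotonicity gives the rest.
\end{proof}

Put $w=u^{1/\be}$. Since $a\be=\be-2$, a function $\tilde w^\be$ satisfies
(b) if and only if
\begin{equation}\label{eq:w}
\p_t\phi\le F\Big(D^2\phi+(\be-1)\frac{\D\phi\otimes\D\phi}{\phi}\Big)
-\frac1{\be\phi}
\end{equation}
at each point of $Q\cap\{\tilde w>0\}$ where $\phi$ touches $\tilde w$ from
above.

\begin{lemma}\label{lem:lip}
The function $w$ is locally Lipschitz in $Q$.
\end{lemma}

\begin{proof}
Fix $\eta\in C_c^\infty(Q)$ with $0\le\eta\le1$. For a large constant $M$
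put $L=M/\eta$ in $\{\eta>0\}$, and define
\[
\tilde w(x,t)=\max\Big\{w(x,t),\
\sup_{y:\ \eta(y,t)>0}\big[w(y,t)-L(y,t)|y-x|\big]\Big\}.
\]
We show that $\tilde w^\be\in\cS$. Clearly $0\le\tilde w\le1$, and (a)
holds.

\medskip\noindent\emph{Step 1 (Semicontinuity).}
Let $(x_k,t_k)\to(x,t)$, and suppose that
\[
w(y_k,t_k)-L(y_k,t_k)|y_k-x_k|\to m>w(x,t).
\]
Then $|y_k-x_k|\le\eta(y_k,t_k)/M$ for large $k$, and we may assume
$y_k\to y$. If $\eta(y,t)=0$, then $y=x$ and $m\le w(x,t)$, which is
excluded. So $\eta(y,t)>0$ and $m\le w(y,t)-L(y,t)|y-x|$. This shows that
$\tilde w$ is usc and that the supremum is attained wherever $\tilde w>w$.

\medskip\noindent\emph{Step 2 (Subsolution property).}
Let $\phi$ touch $\tilde w$ from above at a point $(x,t)\in Q$ where
$s:=\tilde w(x,t)>w(x,t)$. Let $y$ attain the supremum, and put
\[
d=|y-x|>0,\qquad \sigma=w(y,t)=s+Ld,\qquad
\delta=\frac1s-\frac1\sigma\ge Ld.
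\]
Here and below, $L$ and its derivatives are evaluated at $(y,t)$, and those
of $\phi$ at $(x,t)$. The cone $x'\mapsto\sigma-L|y-x'|$ touches
$\phi(\cdot,t)$ from below at $x$, so $p:=\D\phi$ has length $L$. The
function
\[
(y',t')\mapsto\phi(y'-y+x,t')+d\,L(y',t')
\]
touches $w$ from above at $(y,t)$. With $q=p+d\,\D L$, \eqref{eq:w} gives
\[
\p_t\phi+d\,\p_tL\le
F\Big(D^2\phi+d\,D^2L+(\be-1)\frac{q\otimes q}\sigma\Big)-\frac1{\be\sigma}.
\]
By the Cauchy--Schwarz inequality and the convexity of $r\mapsto1/r$,
\[
\frac{q\otimes q}{\sigma}
\le\frac{p\otimes p}{s+Ld/2}+\frac{d^2\,\D L\otimes\D L}{Ld/2}
\le\Big(\frac1s-\frac\delta2\Big)p\otimes p+2d\,\frac{\D L\otimes\D L}L.
\]
With constants $C$ that depend on $\eta$ but not on $M$, we also have
\[
d\Big(|\p_tL|+|D^2L|+\frac{|\D L|^2}L\Big)\le\frac{CdM}{\eta^3}
=\frac{CdL^3}{M^2}\le\frac{C\delta L^2}{M^2},
\qquad \frac\delta\be\le\frac{\delta L^2}{M^2}.
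\]
Therefore, by \eqref{eq:F},
\[
\p_t\phi\le F\Big(D^2\phi+(\be-1)\frac{p\otimes p}s\Big)-\frac1{\be s}
+\delta L^2\Big(\frac C{M^2}-\frac{\la(\be-1)}2\Big).
\]
For large $M$ the last term is negative, and \eqref{eq:w} holds.

\medskip\noindent\emph{Step 3 (Conclusion).}
By maximality, $\tilde w\le w$. Hence $w(y,t)-w(x,t)\le M|y-x|$ whenever
$\eta(y,t)=1$. Since $\eta$ is arbitrary, this is the local Lipschitz bound
in space. The bound in time follows from it, because Lemma~\ref{lem:mono}
gives
\[
w(x,t)\le w(x,t')\le w\big(x\sqrt{t/t'},t\big)
\qquad\text{for }0<t\le t'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bdry}
The function $w$ is continuous at each $z_0=(x_0,t_0)\in\p K\times(0,\infty)$.
\end{lemma}

\begin{proof}
If $u_0$ is continuous, this follows from $u_0\le u\le1$. In general, take
$r,R$ with $\overline{B_r}\subset\operatorname{int}K$ and $K\subset B_R$,
and put
\[
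\Gamma(\xi)=\min\Big\{1,\ \frac{|\xi|^{-k}-R^{-k}}{r^{-k}-R^{-k}}\Big\},
\qquad k=\frac{n\Lambda}\la.
\]
Then $\Gamma(x_0)>0$, and $\cM^-(D^2\Gamma)\ge0$ for $|\xi|>r$. Fix a real
number $m<m_0:=\liminf_{z\to z_0}w(z)$. Write $\xi=x_0+(x-x_0)/\e$, and
define
\[
\psi=m+(1-m)\big(\Gamma(\xi)-\e^{-2}(t-t_0)^2\big)
\quad\text{in }G=\{|\xi|\le R,\ |t-t_0|\le\e\}.
\]
Then $\psi\le1$, and for small $\e$ we have $\psi\le m<w$ on $\p G$.

If $x\notin K$, then $\xi\notin K$ by convexity. So in $G\cap Q$ we have
$\cM^-(D^2\psi)\ge0$, $|\D\psi|\ge c/\e$ and $|\p_t\psi|\le C/\e$, with
$c,C>0$ independent of $\e$. Where $\psi>0$, the right side of \eqref{eq:w}
for $\psi$ is at least $(\la(\be-1)c^2\e^{-2}-1)/\psi$, which exceeds $C/\e$
for small $\e$. Thus replacing $w$ by $\max\{w,\psi\}$ in $G$ gives a
function whose $\be$-th power is in $\cS$. Hence $w\ge\psi$ in $G$, and
$m_0\ge m+(1-m)\Gamma(x_0)$. Letting $m\uparrow m_0$ gives $m_0=1$.
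\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
By Lemmas~\ref{lem:mono}--\ref{lem:bdry}, $u$ is nondecreasing in $t$ and
continuous in $\{t>0\}$. Since $u$ is usc and $u\ge u_0=u(\cdot,0)$, it
attains its initial value pointwise, and continuously if $u_0$ is
continuous. The bound on $\Omega$ is \eqref{eq:supp}. Each
$z_0\in\p\Omega\cap\{t>0\}$ lies in $Q$, and Lemma~\ref{lem:lip} gives
$u(z)=O(|z-z_0|^\be)$. As $\be>1$, we get $\D u(z_0)=0$.

It remains to check the supersolution property. Suppose that $\phi$ touches
$u$ from below at $z_0\in\Omega\cap Q$ and that $P\phi(z_0)>u(z_0)^a$. By
\eqref{eq:supp}, $u(z_0)<1$. For small $\e$, the function
$\psi=\phi+\e^5-|z-z_0|^4$ satisfies $0<\psi<1$ and $P\psi>\psi^a$ in the
ball $|z-z_0|\le\e$, and $\psi<u$ on its boundary. Replacing $u$ by
$\max\{u,\psi\}$ in this ball gives an element of $\cS$ that exceeds $u$ at
$z_0$, which is impossible.

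So $u$ is a monotone solution. It is the largest one because all monotone
solutions belong to $\cS$.
\end{proof}

\section{Subsolution property of the two-point envelope}

We keep the function $u$ of Section~\ref{sec:perron}, and define on $H$
\[
u^*(z)=\sup\big\{\min\{u(z_0),u(z_1)\}\,:\,z_0,z_1\in H,\ z\in[z_0,z_1]\big\}.
\]
Clearly $u^*\ge u$, with equality exactly when $u$ is quasiconcave in $H$.
Before showing that $u^*$ is a subsolution, we rule out critical points.

\begin{lemma}\label{lem:grad}
Let $f:\R^n\to\R$ satisfy $f(y+\mu(x-y))\ge f(x)$ for all $x\in\R^n$,
$y\in K$ and $0<\mu\le1$. If $f$ is $C^2$ near $x_0$ and $F(D^2f(x_0))>0$,
then $\D f(x_0)\ne0$.
\end{lemma}

\begin{proof}
For $y\in K$, the function $(x-y)\cdot\D f(x)$ is nonpositive near $x_0$. If
$\D f(x_0)=0$, it has a local maximum at $x_0$, so $D^2f(x_0)(x_0-y)=0$.
Since $K$ has interior points, $D^2f(x_0)=0$. This contradicts $F(0)=0$.
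\end{proof}

By \eqref{eq:star}, the first hypothesis holds for $f=u(\cdot,t)$ for every
$t\ge0$.

\begin{proposition}\label{prop:env}
Let $F$ be concave. Suppose that $u$ satisfies \textup{(ii)}, or that $u_0$
is regular and $u$ satisfies \textup{(iii)}. Then $u^*\in\cS$.
\end{proposition}

\begin{proof}
We have $0\le u^*\le1$. Property (a) holds because $u_0$ is quasiconcave and
balls are convex. We write $z_i=(x_i,t_i)$ and label the endpoints so that
$t_0\le t_1$.

\medskip\noindent\emph{Step 1 (Semicontinuity).}
Let $z^k\to z$ and $z^k\in[z_0^k,z_1^k]$, and suppose that
$\min_iu(z_i^k)\to l>u(z)$. The sequences $z_0^k$ and $x_1^k$ are bounded,
and we may assume that $z_0^k\to z_0$. If $t_1^k\to\infty$ along a
subsequence, then the weight of $z_1^k$ in $z^k$ tends to $0$. In that case
$x_0=x$ and $t_0\le t$, so $l\le u(z_0)\le u(z)$, which is excluded. Hence
we may assume $z_1^k\to z_1$, and then $z\in[z_0,z_1]$ and
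$\min_iu(z_i)\ge l$. So $u^*$ is usc, and the supremum is attained wherever
$u^*>u$.

\medskip\noindent\emph{Step 2 (The endpoints).}
Let $\phi$ touch $u^*$ from above at a point $z=(x,t)\in Q$ where
$l:=u^*(z)>u(z)$. By Step~1,
\[
z=\mu_0z_0+\mu_1z_1,\qquad \mu_i>0,\qquad\mu_0+\mu_1=1,\qquad
\min_iu(z_i)=l.
\]
Neither $x_i$ lies in $K$. Indeed, if $x_0\in K$, then \eqref{eq:star} and
$t\ge\mu_1^2t_1$ give $u(z)\ge u(z_1)\ge l$; the same argument applies to
$x_1$. We have $t_1>0$. Under (ii) we also have $t_0>0$. So if $t_0=0$, then
$u_0$ is regular, (iii) holds, and $x_0\in A$.

In every case $u(\cdot,t_i)$ is $C^2$ near $x_i$, by (S2) if $t_i>0$. Put
\[
p_i=\D u(z_i),\qquad X_i=D^2u(z_i),\qquad E_i=F(X_i)-u(z_i)^a.
\]
Then $E_i=\p_tu(z_i)$ if $t_i>0$, and $E_0=E(x_0)$ if $t_0=0$. Thus
$E_i\ge0$, and $p_i\ne0$ by Lemma~\ref{lem:grad}.

Moving $x_0$ by $\e\xi/\mu_0$ and $x_1$ by $-\e\xi/\mu_1$ leaves $z$ fixed,
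so it cannot make both values of $u$ larger than $l$. Since $p_i\neq0$, this
forces $u(z_0)=u(z_1)=l$. It also shows that no $\xi$ satisfies
$p_0\cdot\xi>0>p_1\cdot\xi$, so $p_0$ is a positive multiple of $p_1$. We
can therefore write
\[
p_i=p/s_i,\qquad p\ne0,\qquad s_i>0,\qquad\mu_0s_0+\mu_1s_1=1.
\]

\medskip\noindent\emph{Step 3 (Space derivatives).}
Let $X=\sum_i\mu_is_i^3X_i$. Given $\xi\in\R^n$, put
\[
x_i(\e)=x_i+\e s_i\xi
+\frac{\e^2}2\,s_i\big(X\xi\cdot\xi-s_i^2X_i\xi\cdot\xi\big)\frac p{|p|^2}.
\]
Then $\sum_i\mu_ix_i(\e)=x+\e\xi$. Taylor's formula gives, for both $i$,
\[
u(x_i(\e),t_i)=l+\e\,p\cdot\xi+\frac{\e^2}2X\xi\cdot\xi+o(\e^2).
\]
The smaller of these two values is at most
$u^*(x+\e\xi,t)\le\phi(x+\e\xi,t)$, for small $\e$ of either sign. Hence
\[
\D\phi(z)=p,\qquad D^2\phi(z)\ge X.
\]

\medskip\noindent\emph{Step 4 (Time derivative).}
Let $\theta=\p_t\phi(z)$. Like $u$, the function $u^*$ is nondecreasing in
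$t$, so $\theta\ge0$. We claim that
\begin{equation}\label{eq:theta}
\theta\le s_iE_i,\qquad i=0,1.
\end{equation}
Suppose that $t_i>0$, and take any $\xi$ with $p\cdot\xi>s_iE_i$. For small
$\e>0$ we have $u(z_i+\e(\xi,-1))>l$. Keeping the other endpoint fixed, we
get $\phi\ge u^*\ge l$ at $z+\e\mu_i(\xi,-1)$. So $\theta\le p\cdot\xi$, and
\eqref{eq:theta} follows.

Suppose that $t_0=0$. Since $u^*\ge l$ on $[z_0,z_1]$, the restriction of
$\phi$ to this segment has a local minimum at $z$. Thus
$p\cdot(x_1-x_0)+t_1\theta=0$. By (iii),
$p\cdot(x_1-x_0)+t_1s_0E_0\ge0$. This gives \eqref{eq:theta} for $i=0$.

\medskip\noindent\emph{Step 5 (Conclusion).}
Being concave and homogeneous, $F$ is superadditive. By Steps 3 and 4 and
Jensen's inequality,
\[
F(D^2\phi(z))\ge\sum_i\mu_is_i^3(l^a+E_i)
\ge l^a\sum_i\mu_is_i^3+\theta\sum_i\mu_is_i^2\ge l^a+\theta.
\]
This is (b).
\end{proof}

\section{Existence of a quasiconcave solution}

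We first show that (ii) and (iii) are necessary. This holds for all monotone
solutions, which will matter in Section~\ref{sec:counter}.

\begin{lemma}\label{lem:nec}
Let $F$ be convex or concave, and let $u$ be any monotone solution. Then
\textup{(i)} implies \textup{(ii)}. If $u_0$ is regular, then \textup{(ii)}
implies \textup{(iii)}.
\end{lemma}

\begin{proof}
For the first claim, translate the segment by $(0,\e)$ and let
$\e\downarrow0$.

For the second, fix $x_0\in A$ and $\e>0$. Choose a closed ball
$B\subset A$, with center $x_0$ and radius $r$, in which $E\le E(x_0)+\e$.
By Dini's theorem there is $\tau>0$ such that $u\le u_0+\e r^2$ and
$u^a\ge u_0^a-\e$ in $B\times[0,\tau]$. Let $C=2n\Lambda+3$ and
\[
W(x,t)=u_0(x)+\e|x-x_0|^2+(E(x_0)+C\e)\,t.
\]
Then $W\ge u$ on the parabolic boundary of $B\times[0,\tau]$. In the rest of
this cylinder, $u$ is a classical solution by (S2), and
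$PW\le u_0^a-2\e<Pu$. So $u-W$ has no positive maximum, that is, $u\le W$.

Now let $u(y,t)\ge u_0(x_0)$. By (ii), as $\mu\downarrow0$,
\begin{align*}
u_0(x_0)&\le u(x_0+\mu(y-x_0),\mu t)\le W(x_0+\mu(y-x_0),\mu t)\\
&=u_0(x_0)+\mu\big[\D u_0(x_0)\cdot(y-x_0)+t(E(x_0)+C\e)\big]+o(\mu).
\end{align*}
The bracket is therefore nonnegative. Letting $\e\to0$ gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Suppose that (ii) holds, or that $u_0$ is regular and (iii) holds. By
Proposition~\ref{prop:env}, $u^*\in\cS$. Hence $u^*\le u$, which gives (i).
The other implications are in Lemma~\ref{lem:nec}. For $u_0=\chi_K$,
condition (iii) holds because $A=\emptyset$.
\end{proof}

\begin{remark}\label{rem:zero}
A space-time quasiconcave monotone solution also satisfies the first line of
\eqref{eq:pde} in the viscosity sense at its zeros, with right side $0$. Let
$u(z)=0$, where $z=(x,t)\in Q$. A test function $\phi$ from above has a
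minimum at $z$, so $P\phi(z)\ge0$. A test function from below has
$\D\phi(z)=0$ and $\p_t\phi(z)\ge0$. Since $u(\cdot,t)$ vanishes in a
half-space with $x$ on its boundary, $D^2\phi(z)\le0$. Thus $P\phi(z)\le0$.
\end{remark}

\section{Nonexistence of a quasiconcave solution}\label{sec:counter}

A convex level set that starts with zero speed can never move. This imposes
a restriction on $u_0$ which \eqref{eq:u0} does not imply.

\begin{proposition}\label{prop:rigid}
Let $F$ be convex or concave, and let $u_0$ be regular. Suppose that some
monotone solution $u$ is space-time quasiconcave. If $E(x_0)=0$ at a point
$x_0\in A$, then $E=0$ in the whole component $A'$ of $A$ that contains
$x_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:grad}, $p:=\D u_0(x_0)\ne0$. Suppose that
$u(x_0,t)>u_0(x_0)$ for some $t>0$. Then $u(x_0-\e p,t)>u_0(x_0)$ for small
$\e>0$. By Lemma~\ref{lem:nec}, (iii) holds, and it gives $-\e|p|^2\ge0$,
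which is absurd.

Hence $d:=u-u_0\ge0$ vanishes at $(x_0,t)$ for all $t$. In
$A'\times(0,\infty)$ we have $u\ge u_0>0$, so by (S2) and $a<0$,
\[
\cM^-(D^2d)-\p_td\le Pu-F(D^2u_0)=u^a-u_0^a-E\le-E\le0.
\]
By (S3), $d=0$ in $A'\times(0,\infty)$. The same inequality then gives $E=0$
in $A'$.
\end{proof}

\begin{example}\label{ex:1d}
Let $n=1$, $F(u'')=u''$ and $\rho=\sqrt{\be(\be-1)}$. Put
\[
f(x)=\Big(1-\frac{|x|}\rho\Big)_+^\be,\qquad
u_0(x)=\min\Big\{1,\ f(x)+\Big(\frac12-\frac{|x|}\rho\Big)_+^3\Big\}.
\]
The function $u_0$ is continuous, even, and nonincreasing in $|x|$. Take
$K=\{u_0=1\}$, which is an interval $[-k,k]$ with $0<k<\rho/2$. In
$A=\{k<|x|<\rho\}$ the function $u_0$ is $C^2$, and $f''=f^a\ge u_0^a$. Thus
\[
E=(f^a-u_0^a)+\frac6{\rho^2}\Big(\frac12-\frac{|x|}\rho\Big)_+
\]
is positive for $k<|x|<\rho/2$ and zero for $\rho/2\le|x|<\rho$. So $u_0$ is
admissible and regular. By Proposition~\ref{prop:rigid}, no monotone
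solution is space-time quasiconcave.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:false}\textup{(a)}]
Let $U$ be the solution with initial value $\chi_K$ given by
Theorem~\ref{thm:qc} for the concave operator $\frac12\cM^-$. The function
$h=U(\cdot,1)$ is continuous, quasiconcave, compactly supported, and equal
to $1$ exactly on $K$. In $A=\{0<h<1\}$ it is $C^2$, and
\[
F(D^2h)\ge\cM^-(D^2h)\ge2h^a.
\]
Choose $\bar x$ with $h(\bar x)=\frac12$. By Lemma~\ref{lem:grad},
$\D h(\bar x)\ne0$. Given $M>0$, take
$\zeta\in C_c^\infty((\frac14,\frac34))$ with $|\zeta'|\le\frac12$,
$\zeta'(\frac12)=0$ and $\zeta''(\frac12)=-M$. For $0\le\sigma\le1$ put
\[
h_\sigma=h+\sigma\zeta(h),\qquad E_\sigma=F(D^2h_\sigma)-h_\sigma^a.
\]
The map $s\mapsto s+\sigma\zeta(s)$ is an increasing bijection of $[0,1]$.
So $h_\sigma$ is quasiconcave, equals $1$ in $K$, and has the same
positivity set as $h$.

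We have $E_0>0$ in $A$. At $\bar x$ we have
$D^2h_1=D^2h-M\,\D h\otimes\D h$, so $E_1(\bar x)<0$ if $M$ is large. By
continuity, there is $\sigma\in(0,1)$ for which the minimum of $E_\sigma$
over the compact set $Z=\{\frac14\le h\le\frac34\}$ is $0$. In
$A\setminus Z$ we have $E_\sigma=E_0>0$.

Thus $u_0=h_\sigma$ is continuous, admissible and regular, and $E=E_\sigma$
has a zero. Every component of $A$ meets $A\setminus Z$, because $h$ is $0$
or $1$ on its boundary. So $E$ vanishes identically in no component, and
Proposition~\ref{prop:rigid} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}\textup{(b)}]
The operator satisfies \eqref{eq:F} with $\la=1$ and $\Lambda=N$. Let $u$ be
a monotone solution and $e\in\R^3$ a unit vector. It suffices to show that
\begin{equation}\label{eq:three}
u(10e,10e,1)\le\frac1{100},\qquad
u(20e,0,1)>\frac1{80},\qquad u(0,20e,1)>\frac1{80}.
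\end{equation}

\medskip\noindent\emph{Step 1 (Upper bound).}
The function $W=1/(|x||y|)$ is at least $1$ in $K$. Where it is finite, it
is harmonic in $x$ and in $y$ separately, so $PW=0$. Since $u\in\cS$,
Lemma~\ref{lem:comp} gives $u\le W$. This proves the first inequality.

\medskip\noindent\emph{Step 2 (Lower bounds).}
Put
\[
\psi=\frac1{|x|}-|y|^2+t-\frac{41}{40},\qquad
G=\{|x|\ge1,\ 0\le t\le1,\ \psi\ge0\}.
\]
In the compact set $G$ we have $|x|\le40$, $|y|<1$, $t\ge1/40$ and $\psi<1$.
Let $b=f(\psi)$, where $f(s)=(s+s^{2+a})/2$. For $0<s<1$,
\[
s/2\le f(s)<1,\qquad 0<f'(s)\le3/2,\qquad f''(s)\ge(1+a)s^a/2.
\]
At points of $G$ where $\psi>0$ we have $\psi^a\ge1$, and hence
\begin{align*}
Pb&\ge N\Delta_xb+\Delta_yb-\p_tb\ge N|x|^{-4}f''(\psi)-7f'(\psi)\\
&\ge19\psi^a-11>2\psi^a\ge b^a.
\end{align*}

We claim that $u>b$ in $G$. Otherwise, let $z_1=(x_1,y_1,t_1)$ be a point of
$G\cap\{u\le b\}$ with $t_1$ minimal. Then $|x_1|>1$, since $u=1>b$ at the
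points of $G$ with $|x|=1$. By minimality and continuity, $u\ge b$ at all
points near $z_1$ with $\psi>0$ and $t\le t_1$.

If $\psi(z_1)>0$, then $u(z_1)=b(z_1)>0$. By (S2) we get $Pu\ge Pb>u^a$ at
$z_1$, contrary to the equation. If $\psi(z_1)=0$, then $u(z_1)=0$, while
$u\ge\psi_+/2$ near $z_1$ on $\{t=t_1\}$. Since $\D\psi(z_1)\ne0$, the point
$z_1$ lies on $\p\Omega$ and violates Definition~\ref{def:sol}(4). This
proves the claim.

As $\psi(20e,0,1)=1/40$, the second inequality in \eqref{eq:three} follows.
Exchanging $x$ and $y$ in the barrier gives the third.
\end{proof}

\begin{remark}
The two counterexamples correspond to two steps in the proof of
\cite[Proposition~2]{JS}. First, the initial growth condition
\cite[(3.2)]{JS} is verified there only for time exponents $\alpha>1$.
Space-time quasiconcavity is the case $\alpha=1$, where that condition asks
for an infinite time derivative at $t=0$. For $C^2$ data this is excluded by
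a barrier as in Lemma~\ref{lem:nec}. Second, in the equation written there
for a negative power of the solution, a term $-F(X)$ is replaced by $F(-X)$.
These agree for linear $F$. With the correct sign, the convexity required in
that argument calls for a concave $F$.
\end{remark}

\end{document}
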